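\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\vU}{\boldsymbol{U}}
\newcommand{\vu}{\boldsymbol{u}}
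\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\Os}{\Omega^\sharp}

\begin{document}

\title[Viscous Gaseous Stars]{On a Short Proof of the Local Existence Theorem for Viscous Gaseous Stars in a Physical Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vacuum free boundary problem for a spherically symmetric, self-gravitating barotropic gas whose viscosity coefficients are proportional to $\rho^\delta$, $0<\delta<1$. Wang, Zhang and Zhu proved that, for adiabatic exponents $\gamma>\frac43$, data of any size with a physical vacuum generate a unique local solution which is classical up to the moving boundary. We give a short, self-contained proof of this theorem, including all its weighted estimates and its extension to general initial flow maps. The proof consists of one scalar differential inequality, one elliptic estimate and one contraction. It applies in the larger range $\gamma>1+\frac{\delta}{3}$.
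\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous gaseous star occupying a bounded region $\Omega(t)\subset\mathbb R^3$ is modeled by the compressible Navier--Stokes--Poisson equations
\begin{equation}\label{NSP}
\begin{cases}
\rho_t+\dive(\rho\vu)=0,\\
(\rho\vu)_t+\dive(\rho\vu\otimes\vu)+A\nabla\rho^\gamma+\rho\nabla\Psi
=\dive\big(\rho^\delta(2a_1D(\vu)+a_2\dive\vu\,\II)\big).
\end{cases}
\end{equation}
Here $\rho$ is the density, $\vu$ is the velocity, $D(\vu)$ is the symmetric part of $\nabla\vu$, and $\Psi=-G|\vx|^{-1}*\rho$ is the gravitational potential. The density is positive in $\Omega(t)$ and vanishes on $\partial\Omega(t)$, which moves with the fluid. We assume throughout that
\begin{equation}\label{par}
A,\,G,\,a_1>0,\qquad 2a_1+3a_2>0,\qquad 0<\delta<1,\qquad \gamma>1+\frac\delta3 .
\end{equation}
The boundary is called a physical vacuum \cite{Liu} if $\rho^{\gamma-1}$ vanishes there like the distance function, as it does for the Lane--Emden stars. Both the inertia and the viscosity then degenerate at the boundary.

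For inviscid flows, the local theory in a physical vacuum is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. For constant viscosities, Jang \cite{Jang} constructed local strong solutions for spherically symmetric stars, and Gui--Wang--Wang \cite{GWW} treated the three-dimensional problem without gravity. For degenerate viscosities, Luo--Xin--Zeng \cite{LXZ} obtained global strong solutions near the Lane--Emden stars, and Chen--Zhang--Zhu \cite{CZZ} obtained large spherically symmetric classical solutions without gravity when $\delta=1$. The recent papers \cite{HXY,LLiu,ZZZ} study flows without gravity for exponents $\delta>1$.

For \eqref{NSP} with $0<\delta<1$ and $\gamma>\frac43$, Wang--Zhang--Zhu \cite{WZZ} proved the local existence and uniqueness of spherically symmetric solutions that are classical up to the boundary. They solve a linear problem with time-dependent coefficients by a Galerkin scheme, and estimate the spatial derivatives order by order, with a cross-derivative embedding at the top order. They then pass to the limit in a Picard iteration in a weak norm, and finally recover the continuity in time. The purpose of the present paper is to give a much shorter proof of their theorem.

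\subsection{Lagrangian Formulation}
Let $\Omega=\{\vy\in\mathbb R^3:|\vy|<1\}$, $r=|\vy|$ and $I=[0,1)$. The reference density $\rho_0=\rho_0(r)$ is assumed to satisfy
\begin{equation}\label{rho0}
\rho_0^{\gamma-1}\in H^3(\Omega),\qquad K_1(1-r)\le\rho_0^{\gamma-1}\le K_2(1-r)
\end{equation}
for some $K_1,K_2>0$. Denote by $\eta(t,r)$ and $U(t,r)$ the radial position and velocity of the particle with label $r$, and put $D_\eta=\eta_r^{-1}\partial_r$ and $\nu=2a_1+a_2>0$. By conservation of mass, the density of this particle is $\varrho=r^2\rho_0/(\eta^2\eta_r)$. For spherically symmetric motions, \eqref{NSP} becomes
\begin{equation}\label{IBVP}
\begin{cases}
\displaystyle\varrho U_t+AD_\eta(\varrho^\gamma)+\frac{4\pi G\varrho}{\eta^2}\int_0^rs^2\rho_0\dd s
=\nu D_\eta\Big(\varrho^\delta\big(D_\eta U+\frac{2U}{\eta}\big)\Big)-4a_1D_\eta(\varrho^\delta)\frac U\eta,\\[6pt]
\eta_t=U,\qquad (U,\eta)|_{t=0}=(u_0,\eta_0).
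\end{cases}
\end{equation}
The main case is $\eta_0(r)=r$. The right-hand side of the first equation equals
\begin{equation}\label{visc}
\nu\varrho^\delta D_\eta\big(D_\eta U+\frac{2U}\eta\big)+D_\eta(\varrho^\delta)\,S,\qquad\text{where}\quad S:=\nu D_\eta U+2a_2\frac U\eta .
\end{equation}

\subsection{Notation}
We fix a number $\varepsilon_0$ with
\begin{equation}\label{eps}
0<\varepsilon_0<\min\Big\{\frac12\Big(3-\frac{\delta}{\gamma-1}\Big),\ \frac{1-\delta}{\gamma-1},\ 1\Big\},
\end{equation}
and we write
\[
d=1-r,\qquad \phi=\rho_0^{\gamma-1},\qquad \mu=\rho_0^\delta,\qquad \beta=\frac{\delta}{\gamma-1},\qquad \sigma=\frac32-\varepsilon_0 .
\]
The letter $C$ denotes constants depending only on $(A,G,a_1,a_2,\delta,\gamma,\varepsilon_0)$ and on the bound $c_0$ in Theorem \ref{main}, and $\sim$ denotes comparability up to such constants. Thus
\begin{equation}\label{weights}
\phi\sim d,\qquad \mu=\phi^\beta\sim d^\beta,\qquad \rho_0\le C\mu,\qquad d^{2\sigma}\le C\mu .
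\end{equation}
We set $B_a=\{r<a\}$ and $\Os=\{\frac12<r<1\}$. The norm of a tuple is the sum of the norms of its entries.

\subsubsection{Radial fields}
A tensor field $f$ is called \emph{radial} if $f(O\vy)=O\cdot f(\vy)$ for every $O\in\mathrm O(3)$, where $O$ acts on tensors in the natural way. Then $|f|$ depends only on $r$. Gradients, tensor products and contractions of radial fields are radial. \emph{All function spaces below consist of radial fields.}

With $\ve=\vy/r$, a radial vector field has the form $\vf=f(r)\ve$. We always pair a boldface letter with its profile in this way. A radial matrix field has the form $p(r)\,\ve\otimes\ve+q(r)(\II-\ve\otimes\ve)$, and we call $(p,q)$ its \emph{components}. The components of $\nabla\vf$ are $(f_r,f/r)$. In particular, $\nabla\vf$ is symmetric and $|\vf|\le|\nabla\vf|$ in $\Omega$. As in \cite{WZZ}, we put $\sD_\eta^0f=f$ and
\[
\sD_\eta f=\big(D_\eta f,\frac f\eta\big),\quad \sD_\eta^2f=D_\eta\sD_\eta f,\quad
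\sD_\eta^3f=\big(D_\eta\sD_\eta^2f,\frac{\sD_\eta^2f}{\eta}\big),\quad \sD_\eta^4f=D_\eta\sD_\eta^3f .
\]
When $\eta=r$ we write $\sD_r^k$.

\subsubsection{Function spaces}
For integers $j\ge0$, the spaces $W^j$ and $X^j$ are defined by the norms
\[
\|f\|_{W^j}=\sum_{i=0}^j\|d^\sigma\nabla^if\|_{L^2(\Omega)},\qquad
\|f\|_j=\|f\|_{X^j}=\|\mu^{1/2}f\|_{L^2(\Omega)}+\sum_{i=1}^j\|d^\sigma\nabla^if\|_{L^2(\Omega)} .
\]
By \eqref{weights}, $X^j=W^j\cap X^0$. Lemma \ref{alg} shows that these spaces multiply like the usual Sobolev spaces in three dimensions. We also use two Hilbert spaces of vector fields,
\[
H=L^2(\Omega;\rho_0\dd\vy),\qquad V=\{\vf\in H^1_{\rm loc}(\Omega):\nabla\vf\in X^0\},\qquad \|\vf\|_V=\|\nabla\vf\|_0 .
\]
Since $|\vf|\le|\nabla\vf|$, \eqref{weights} gives
\begin{equation}\label{triv}
\|\rho_0^{1-\delta}\vf\|_0\le C\|\vf\|_H\le C\|\vf\|_0,\qquad \|\vf\|_{j+1}\le C\|\nabla\vf\|_j .
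\end{equation}
Finally, for a Banach space $Z$ and $f\in C((0,T];Z)$, let
\[
[f]_Z=\|f\|_{L^2(0,T;Z)}+\sup_{0<t\le T}\sqrt t\,\|f(t)\|_Z .
\]
The statement $[f]_Z<\infty$ includes the continuity of $f$ on $(0,T]$. Note that
\begin{equation}\label{small}
[f]_Z\le2\sqrt T\sup_{0<t\le T}\|f(t)\|_Z .
\end{equation}

\subsection{Main Result}
We use the notion of solution and the functionals of \cite{WZZ}.

\begin{Definition}\label{def}
A pair $(U,\eta)$ is a \emph{classical solution} of \eqref{IBVP} in $[0,T]\times\bar I$ if:
\begin{enumerate}
\item[(i)] it satisfies the equations pointwise in $(0,T]\times\bar I$ and attains the data continuously, where $D_\eta(\varrho^\delta)S$ is required to extend continuously to $(0,T]\times[\frac12,1]$ and is given at $r=1$ by this extension;
\item[(ii)] $\eta_r$ and $\eta/r$ have positive lower bounds on $[0,T]\times\bar I$;
\item[(iii)] it has the regularity
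\begin{align*}
&\big(U,U_r,\tfrac Ur\big)\in C([0,T];C(\bar I)),&&\big(U_{rr},(\tfrac Ur)_r,U_t\big)\in C((0,T];C(\bar I)),\\
&\big(\eta,\eta_r,\tfrac\eta r\big)\in C^1([0,T];C(\bar I)),&&\big(\eta_{rr},(\tfrac\eta r)_r\big)\in C^1((0,T];C(\bar I)).
\end{align*}
\end{enumerate}
\end{Definition}

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[\frac58,1]$. The energy and the dissipation are
\begin{align*}
\cE(t,U)&=\|\zeta r(U,\sD_\eta U,\sD_\eta^2U,\sD_\eta^3U,U_t,\sD_\eta U_t)\|_{L^2(I)}^2+\|\rho_0^{1/2}(U,U_t)\|_{L^2(\frac12,1)}^2\\
&\quad+\|\mu^{1/2}(D_\eta U,D_\eta U_t)\|_{L^2(\frac12,1)}^2+\|\phi^\sigma(D_\eta^2U,D_\eta^3U)\|_{L^2(\frac12,1)}^2,\\
\cD(t,U)&=\|\zeta r(U_{tt},\sD_\eta^2U_t,\sD_\eta^4U)\|_{L^2(I)}^2+\|\rho_0^{1/2}U_{tt}\|_{L^2(\frac12,1)}^2
+\|\phi^\sigma(D_\eta^2U_t,D_\eta^4U)\|_{L^2(\frac12,1)}^2 .
\end{align*}
In $\cE(0,U)$, the acceleration $u_1:=U_t(0,\cdot)$ is computed on $(0,1)$ from the data by means of the first equation in \eqref{IBVP}.

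\begin{Theorem}\label{main}
Assume \eqref{par}, \eqref{rho0} and \eqref{eps}. Let $\eta_0$ satisfy $\delta_*\le(\eta_0)_r,\,\eta_0/r\le\delta^*$ for some $\delta_*,\delta^*>0$, and suppose that
\[
\cE(0,U)+\sum_{k=2}^4\|rd^\sigma\sD_r^k\eta_0\|_{L^2(I)}+\|\phi\|_{H^3(\Omega)}+K_1^{-1}+K_2+\delta_*^{-1}+\delta^*\le c_0<\infty .
\]
Then there is $T_*>0$, depending only on $(A,G,a_1,a_2,\delta,\gamma,\varepsilon_0,c_0)$, such that \eqref{IBVP} has exactly one classical solution in $[0,T_*]\times\bar I$. This solution satisfies
\begin{gather}
\cE(t,U)+t\cD(t,U)\in L^\infty(0,T_*),\qquad \cD(t,U)\in L^1(0,T_*),\label{c1}\\
\frac{\delta_*}2\le\eta_r,\ \frac\eta r\le\frac{3\delta^*}2\qquad\text{in }[0,T_*]\times\bar I,\label{c2}\\
U|_{r=0}=\Big(D_\eta U+\frac{2a_2}{2a_1+a_2}\frac U\eta\Big)\Big|_{r=1}=0\qquad\text{for }0<t\le T_* .\label{c3}
\end{gather}
\end{Theorem}

\begin{Remark}
In \cite{WZZ} it is assumed that $\gamma>\frac43$ and $\varepsilon_0<\min\{\frac12(3-\frac1{\gamma-1}),\frac{1-\delta}{\gamma-1},\frac1{100}\}$. These conditions imply ours. The case $\eta_0=r$, $\delta_*=\delta^*=1$ therefore contains \cite[Theorem 1.1]{WZZ}. The general case gives \cite[Theorem 1.2]{WZZ}, with the uniform lower bound for the existence time stated after that theorem.
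\end{Remark}

\begin{Remark}
The simplification comes from freezing the viscous operator at $t=0$ and keeping the error in divergence form. The linear problem is then autonomous and self-adjoint, so all its time regularity follows from the scalar inequality \eqref{ode}. All its spatial regularity follows from Lemma \ref{ell}, which is proved for the three orders at once. Since $X^2$ and $X^3$ are algebras, the nonlinear equation is never differentiated in space. The freezing error vanishes to first order at $t=0$, which more than compensates for the weight $\sqrt t$ in the highest estimate. The iteration therefore contracts in the full norm, and no weak limit or separate continuity argument is needed.
\end{Remark}

\begin{Remark}
Solving viscous flow equations by a contraction around a frozen operator in Lagrangian coordinates is a well-known method when the density is bounded below; see for instance Danchin \cite{Dan}. From \cite{WZZ} we take the weights, the space $V$, the plan of estimating time derivatives first, and the device of integrating the momentum equation from the vacuum boundary. The dilation argument in Lemma \ref{ell} is the classical proof of Hardy's inequality, whose higher-order form is a basic tool in \cite{CS}. The norm comparisons in Appendix \ref{appB} have counterparts in \cite[Appendices B and C]{WZZ} and are proved here again. No result of these papers is used. We rely only on textbook facts \cite{Evans}: the Sobolev and Rellich theorems, the Piola identity, interior regularity for the Laplacian, the spectral theorem for compact operators, and Banach's fixed point theorem.
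\end{Remark}

In \S\ref{sec2} we linearize the problem and solve the linear equation. In \S\ref{sec3} we estimate its solution uniformly for $T\le1$. Theorem \ref{main} is proved in \S\ref{sec4}. The elementary facts about weighted spaces and coordinates are proved in Appendices \ref{appA} and \ref{appB}.

\section{Linearization and Solution of the Linear Problem}\label{sec2}

\subsection{Linearization}
Let $F=\nabla\veta$ and $J=\det F=\eta^2\eta_r/r^2$, so that $\varrho=\rho_0/J$. Define
\begin{gather*}
\BB(F)M=J^{1-\delta}\big(2a_1MF^{-1}+a_2\tr(MF^{-1})\II\big)F^{-1},\qquad \Pi(F)=-AJ^{1-\gamma}F^{-1},\\
\Gamma(F)=J^{-1}F,\qquad g(r)=\frac{4\pi G}{r^2}\int_0^rs^2\rho_0\dd s .
\end{gather*}
In the variable $\vx=\veta(t,\vy)$ we have $\nabla_{\vx}\vU=\nabla\vU F^{-1}$, and \eqref{visc} is the profile of the vector field $\dive_{\vx}\big(\varrho^\delta(2a_1\nabla_{\vx}\vU+a_2\dive_{\vx}\vU\,\II)\big)$. Since $F$ is symmetric, the Piola identity reads $J\dive_{\vx}M=\dive(JMF^{-1})$. Hence, after multiplication by $J\ve$, the first equation in \eqref{IBVP} for $0<r<1$ becomes
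\begin{equation}\label{3D}
\dive(\mu\Sigma)=\rho_0\big(\vU_t+\Gamma(F)\vg\big),\qquad \Sigma=\BB(F)\nabla\vU+\rho_0^{\gamma-\delta}\Pi(F).
\end{equation}
The first component of $\BB(F)\nabla\vU$ is
\begin{equation}\label{first}
\big(\BB(F)\nabla\vU\big)\ve\cdot\ve=\frac{J^{1-\delta}}{\eta_r}\Big(\nu\frac{U_r}{\eta_r}+2a_2\frac U\eta\Big).
\end{equation}

Let $\cK$ be the compact convex set of symmetric matrices with eigenvalues in $[\frac12\delta_*,\frac32\delta^*]$. For $F\in\cK$ the bilinear form $\BB(F)M:M'$ is symmetric. Since $(\tr Z)^2\le3|Z|^2$ for every matrix $Z$, it is also coercive:
\begin{equation}\label{coer}
\BB(F)M:M\ge\min\{2a_1,2a_1+3a_2\}\,J^{1-\delta}|MF^{-1}|^2\ge C^{-1}|M|^2 .
\end{equation}

For $\Sigma,\vh\in X^0$, we say that $\dive(\mu\Sigma)=\mu\vh$ holds \emph{weakly} if
\begin{equation}\label{weak}
\int_\Omega\mu\,(\Sigma:\nabla\vphi+\vh\cdot\vphi)\dd\vy=0\qquad\text{for all }\vphi\in V .
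\end{equation}

\begin{Lemma}\label{wk}
Let $\Sigma,\vh\in X^0$, and let $(p,q)$ be the components of $\Sigma$.
\begin{enumerate}
\item[\rm(i)] If $\dive(\mu\Sigma)=\mu\vh$ holds weakly, then it holds in the sense of distributions in $\Omega$, and
\begin{equation}\label{flux}
r^2\mu p=-\int_r^1s^2\mu\Big(h+\frac{2q}s\Big)\dd s\qquad(0<r<1).
\end{equation}
\item[\rm(ii)] If it holds in the sense of distributions in $\Omega\setminus\{0\}$ and $\Sigma$ is bounded, then it holds weakly.
\end{enumerate}
\end{Lemma}

\begin{proof}
In terms of profiles, \eqref{weak} reads
\[
\int_0^1r^2\mu\Big(p\varphi_r+\big(h+\frac{2q}r\big)\varphi\Big)\dd r=0 .
\]
Taking $\varphi\in C_c^\infty((0,1])$ gives \eqref{flux}. An arbitrary test field can be averaged over $\mathrm O(3)$ without changing the integral in \eqref{weak}. This proves (i).

For (ii), multiply the equation $(r^2\mu p)_r=r^2\mu(h+2q/r)$ by $\varphi$ and integrate by parts. The boundary term $r^2\mu p\varphi$ is $O(d^{\beta/2})$ as $r\to1$ by \eqref{ptw2}. It tends to zero along a sequence $r\to0$, because $\vphi\in V$ implies $\varphi\in L^2(0,\frac12)$.
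\end{proof}

Put $F_0=\nabla\veta_0$ and $J_0=\det F_0$. Lemma \ref{coord}(i) with $\eta=r$, followed by Lemma \ref{energy}, gives
\begin{equation}\label{data}
\|F_0\|_3+\|\nabla\vu_0\|_2+\|\vu_1\|_V\le C .
\end{equation}
We rewrite \eqref{3D} as
\begin{equation}\label{lin}
\dive\big(\mu(\BB(F_0)\nabla\vU+N)\big)=\rho_0(\vU_t+\vf),\qquad \vU(0)=\vu_0,
\end{equation}
where
\begin{equation}\label{N}
N=\big(\BB(F)-\BB(F_0)\big)\nabla\vU+\rho_0^{\gamma-\delta}\Pi(F),\qquad \vf=\Gamma(F)\vg,\qquad F=F_0+\int_0^t\nabla\vU\dd s .
\end{equation}
The initial values $N_0=\rho_0^{\gamma-\delta}\Pi(F_0)$ and $\vf_0=\Gamma(F_0)\vg$ do not depend on $\vU$, and $\|N_0\|_3+\|\vf_0\|_2\le C$ by Lemmas \ref{alg} and \ref{coef}. Elements of $X^2$ are bounded, so the definition of $u_1$ and Lemma \ref{wk}(ii) show that
\begin{equation}\label{comp}
\dive\big(\mu(\BB(F_0)\nabla\vu_0+N_0)\big)=\rho_0(\vu_1+\vf_0)\qquad\text{weakly}.
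\end{equation}
Our linear problem is \eqref{lin}, understood weakly, with $(N,\vf)$ regarded as given.

\subsection{Existence and Time Regularity}
Set
\[
\mathfrak a(\vu,\vphi)=\int_\Omega\mu\,\BB(F_0)\nabla\vu:\nabla\vphi\dd\vy,\qquad
\ell(t)\vphi=-\int_\Omega(\mu N:\nabla\vphi+\rho_0\vf\cdot\vphi)\dd\vy .
\]
By \eqref{coer}, $\mathfrak a$ is an equivalent inner product on $V$. The weak form of \eqref{lin} is
\begin{equation}\label{abs}
(\vU_t,\cdot)_H+\mathfrak a(\vU,\cdot)=\ell(t)\quad\text{in }V^*,\qquad \vU(0)=\vu_0 .
\end{equation}

\begin{Lemma}\label{time}
Let $0<T\le1$, and let $\ell\in H^2(0,T;V^*)$ satisfy $\ell(0)=(\vu_1,\cdot)_H+\mathfrak a(\vu_0,\cdot)$. Then \eqref{abs} has a unique solution $\vU\in C^1([0,T];V)$. It satisfies $\vU_t(0)=\vu_1$ and
\[
\sup_{[0,T]}\|\vU_t\|_V+[\vU_{tt}]_H+\|\sqrt t\,\vU_{tt}\|_{L^2(0,T;V)}
\le C\big(\|\vu_1\|_V+\|\ell_t(0)\|_{V^*}+\|\ell_{tt}\|_{L^2(0,T;V^*)}\big).
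\]
\end{Lemma}

\begin{proof}
The embedding $V\subset H$ is dense. It is compact, by Rellich's theorem on the balls $B_a$ and the bound $\int_{r>a}\rho_0|\vu|^2\dd\vy\le\sup_{r>a}\rho_0^{1-\delta}\,\|\vu\|_V^2$. Hence $H$ has an orthonormal basis $\{\vw_n\}\subset V$ with $\mathfrak a(\vw_n,\cdot)=\lambda_n(\vw_n,\cdot)_H$ and $\lambda_n\ge C^{-1}$. Moreover,
\[
\|\vu\|_V^2\sim\sum_n\lambda_n(\vu,\vw_n)_H^2,\qquad \|\ell\|_{V^*}^2\sim\sum_n\lambda_n^{-1}(\ell\vw_n)^2 .
\]
The coefficients of a solution $\vU=\sum c_n(t)\vw_n$ must satisfy
\[
c_n'+\lambda_nc_n=b_n:=\ell(t)\vw_n,\qquad c_n(0)=(\vu_0,\vw_n)_H .
\]
This proves uniqueness, and we define $c_n$ in this way. The hypothesis on $\ell(0)$ says that $c_n'(0)=(\vu_1,\vw_n)_H$.

Drop the index $n$ and put $z=c''=b'-\lambda c'$. Then $z'+\lambda z=b''$, so $(z^2)'+\lambda z^2\le\lambda^{-1}(b'')^2$. Multiplying by $t+2/\lambda\le C$, we obtain
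\begin{equation}\label{ode}
\Big(\big(t+\frac2\lambda\big)z^2\Big)'+(1+\lambda t)z^2\le\frac C\lambda(b'')^2 .
\end{equation}
Integrate \eqref{ode}, and use $\lambda c'=b'-z$ and $\sup(b')^2\le2b'(0)^2+2\int_0^T(b'')^2\dd t$. This gives
\[
\sup_{[0,T]}\big(\lambda(c')^2+tz^2\big)+\int_0^T(1+\lambda t)z^2\dd t
\le C\Big(\lambda c'(0)^2+\frac{b'(0)^2}\lambda+\frac1\lambda\int_0^T(b'')^2\dd t\Big).
\]
The right-hand side is summable in $n$. Therefore the series for $\vU$ converges in $C^1([0,T];V)$, the series for $\vU_{tt}$ converges in $L^2(0,T;H)$, and the series for $\sqrt t\,\vU_{tt}$ converges in $C([0,T];H)\cap L^2(0,T;V)$. The sum solves \eqref{abs} and obeys the stated bound.
\end{proof}

\section{Uniform Estimates for the Linear Problem}\label{sec3}

\subsection{The Elliptic Estimate}

\begin{Lemma}\label{ell}
Let $j\in\{0,1,2\}$, $\vu\in V$, $N\in X^{j+1}$ and $\vh\in X^j$. If $\Sigma=\BB(F_0)\nabla\vu+N$ satisfies $\dive(\mu\Sigma)=\mu\vh$ weakly, then $\nabla\vu\in X^{j+1}$ and
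\[
\|\nabla\vu\|_{j+1}\le C\big(\|N\|_{j+1}+\|\vh\|_j\big).
\]
If $j=2$, the first component of $\Sigma$ vanishes at $r=1$.
\end{Lemma}

\begin{proof}
Write $\Lambda=\|N\|_{j+1}+\|\vh\|_j$. Taking $\vphi=\vu$ in \eqref{weak} gives $\|\nabla\vu\|_0\le C\Lambda$. By induction on $j$, we may thus assume that $\|\nabla\vu\|_j\le C\Lambda$. Then $\|\vu\|_{j+1}+\|\Sigma\|_j\le C\Lambda$. Here and below, products and compositions are estimated by Lemma \ref{alg}.

\smallskip
\textbf{Step 1. The interior.} Let $\vx=\veta_0(\vy)$. Since $\nabla_{\vx}\vu$ is symmetric, $\nabla_{\vx}\dive_{\vx}\vu=\Delta_{\vx}\vu$. The Piola identity and Lemma \ref{wk}(i) give, in the sense of distributions,
\[
\nu J_0\Delta_{\vx}\vu=\dive\big(J_0^\delta\,\BB(F_0)\nabla\vu\big)
=J_0^\delta\big(\vh-\Sigma\nabla\log\mu-\dive N\big)+(\Sigma-N)\nabla J_0^\delta .
\]
On $B_{7/8}$ all weights are comparable to $1$, and $\log\mu$ and the powers of $J_0$ are bounded in $H^3$. Hence $\|\Delta_{\vx}\vu\|_{H^j(B_{7/8})}\le C\Lambda$. By Lemma \ref{coord}(ii), Sobolev norms of order at most four in $\vx$ and in $\vy$ are equivalent. Interior regularity for the Laplacian on the ball $\veta_0(B_{7/8})$ therefore yields
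\[
\|\vu\|_{H^{j+2}(B_{3/4})}\le C\big(\|\Delta_{\vx}\vu\|_{H^j(B_{7/8})}+\|\vu\|_{L^2(B_{7/8})}\big)\le C\Lambda .
\]

\textbf{Step 2. The boundary layer.} On $\Os$ the field $\ve$ is smooth. So the $X^k(\Os)$ norm of a radial vector or matrix field is equivalent to that of its profile or components, and it can be computed on $(\frac12,1)$ with $\partial_r$ in place of $\nabla$.

For $0<\tau<1$ let $f_\tau(r)=f(1-\tau d)$. A change of variables gives, for $a\ge0$,
\begin{equation}\label{dil}
\|d^a\partial_r^if_\tau\|_{L^2(\frac12,1)}\le\tau^{i-a-\frac12}\|d^a\partial_r^if\|_{L^2(\frac12,1)} .
\end{equation}
We use this twice, together with Minkowski's inequality. First, taking $a=0$, we see that $\phi/d=-\int_0^1(\phi_r)_\tau\dd\tau$ is bounded in $H^2(\frac12,1)$. Since $\phi/d\ge K_1$, the functions
\[
m=\frac{r^2\mu}{d^\beta}=r^2\Big(\frac\phi d\Big)^\beta,\qquad \frac1m,\qquad
b=\frac{d\,(r^2\mu)_r}{r^2\mu}=\frac{2d}r+\beta\phi_r\frac d\phi
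\]
are bounded in $H^2(\frac12,1)\subset X^2(\Os)$. Second,
\begin{equation}\label{hardy}
\Big\|\int_0^1\tau^\beta f_\tau\dd\tau\Big\|_{X^j(\Os)}\le C\|f\|_{X^j(\Os)} .
\end{equation}
Indeed, the total power of $\tau$ is $\frac{\beta-1}2>-1$ for $(i,a)=(0,\frac\beta2)$, and it is $\beta+i-2+\varepsilon_0>-1$ for $i\ge1$ and $a=\sigma$.

Let $(p,q)$ be the components of $\Sigma$ and put $v=h+2q/r$, so that $\|v\|_{X^j(\Os)}\le C\Lambda$. Substituting $s=1-\tau d$ in \eqref{flux}, and differentiating \eqref{flux}, we get respectively
\[
\frac pd=-\frac1m\int_0^1\tau^\beta(mv)_\tau\dd\tau,\qquad p_r=v-b\,\frac pd .
\]
By \eqref{hardy}, $p/d$ and $p_r$ are bounded by $C\Lambda$ in $X^j(\Os)$. Hence $\|p\|_{X^{j+1}(\Os)}\le C\Lambda$. By \eqref{first},
\[
\nu u_r=J_0^{\delta-1}(\eta_0)_r^2\,\big(p-N\ve\cdot\ve\big)-2a_2\frac{(\eta_0)_r}{\eta_0}\,u ,
\]
and the coefficients are bounded in $X^3(\Os)$. Thus both components $u_r$ and $u/r$ of $\nabla\vu$ are bounded by $C\Lambda$ in $X^{j+1}(\Os)$. Together with Step 1, this proves the estimate. If $j=2$, then $p/d\in X^2(\Os)$ is bounded, so $p(1)=0$.
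\end{proof}

\subsection{Estimates for the Velocity}
Let $0<T\le1$. Denote by $\EE$ the Banach space of all $\vU\in C^1([0,T];V)$ with $\nabla\vU\in C([0,T];X^2)$ and finite norm
\[
\|\vU\|_\EE=\sup_{[0,T]}\big(\|\nabla\vU\|_2+\|\nabla\vU_t\|_0\big)+[\nabla\vU]_{X^3}+[\nabla\vU_t]_{X^1}+[\vU_{tt}]_H+\|\sqrt t\,\nabla\vU_{tt}\|_{L^2(0,T;X^0)} .
\]
Denote by $\FF$ the space of all $(N,\vf)\in C([0,T];X^2)\cap H^2(0,T;X^0)$ with finite norm
\[
\|(N,\vf)\|_\FF=\sup_{[0,T]}\|(N,\vf)\|_2+[N]_{X^3}+[N_t]_{X^1}+\|(N_t,\vf_t)(0)\|_0+\|(N_{tt},\vf_{tt})\|_{L^2(0,T;X^0)} .
\]

\begin{Proposition}\label{maxreg}
Let $(N,\vf)\in\FF$ and $(N,\vf)(0)=(N_0,\vf_0)$. Then \eqref{lin} has a unique weak solution $\vU\in\EE$, and
\[
\|\vU\|_\EE\le C\big(\|\vu_1\|_V+\|(N,\vf)\|_\FF\big)
\]
with $C$ independent of $T$. For two such pairs, $\|\vU-\widetilde\vU\|_\EE\le C\|(N-\widetilde N,\vf-\widetilde\vf)\|_\FF$.
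\end{Proposition}

\begin{proof}
By \eqref{comp}, Lemma \ref{time} applies. It provides $\vU$, and it bounds $\sup\|\nabla\vU_t\|_0$ and the last two terms of $\|\vU\|_\EE$. Since $\vU\in C^1([0,T];V)\cap C^2((0,T];H)$ and $(N,\vf)\in C^1([0,T];X^0)$, the time derivative of \eqref{lin} also holds weakly for every $t>0$.

The right-hand side of \eqref{lin} is $\mu\vh$ with $\vh=\rho_0^{1-\delta}(\vU_t+\vf)$, and $\rho_0^{1-\delta}\in X^2$ by Lemma \ref{coef}. Apply Lemma \ref{ell} with $j=1$ to \eqref{lin}, with $j=0$ to its time derivative, and with $j=2$ to \eqref{lin} again. In view of \eqref{triv}, we obtain in turn
\begin{align*}
\|\nabla\vU\|_2&\le C\big(\|N\|_2+\|\nabla\vU_t\|_0+\|\vf\|_1\big)&&(t\ge0),\\
\|\nabla\vU_t\|_1&\le C\big(\|N_t\|_1+\|\vU_{tt}\|_H+\|\vf_t\|_0\big)&&(t>0),\\
\|\nabla\vU\|_3&\le C\big(\|N\|_3+\|\nabla\vU_t\|_1+\|\vf\|_2\big)&&(t>0).
\end{align*}
As $\sup\|\vf_t\|_0\le\|(N,\vf)\|_\FF$, these inequalities and \eqref{small} bound the remaining terms of $\|\vU\|_\EE$. The operator does not depend on $t$, so the same inequalities hold for increments between two times. This gives the required continuity in time. The difference estimate follows in the same way, with $(\vu_0,\vu_1)$ replaced by zero.
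\end{proof}

\section{Existence and Uniqueness for the Nonlinear Problem}\label{sec4}

\subsection{The Contraction}
For $R\ge1$ let
\[
\cB_R=\{\vU\in\EE:\ \vU(0)=\vu_0,\ \|\vU\|_\EE\le R\},
\]
and let $\cN(\vU)=(N,\vf)$ be given by \eqref{N}. The constants $C_R$ and $T_R$ below may depend on $R$ in addition to the usual quantities, but not on $T$.

\begin{Lemma}\label{nonlin}
There is $T_R\in(0,1]$ with the following property. If $T\le T_R$ and $\vU,\widetilde\vU\in\cB_R$, then $F$ takes values in $\cK$, $\cN(\vU)\in\FF$, and
\[
\|\cN(\vU)\|_\FF\le C+C_R\sqrt T,\qquad \|\cN(\vU)-\cN(\widetilde\vU)\|_\FF\le C_R\sqrt T\,\|\vU-\widetilde\vU\|_\EE .
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1. The coefficients.} Put $L=\nabla\vU=F_t$. Then $F\in C([0,T];X^3)$, and
\[
\|F-F_0\|_2\le Rt,\qquad \|F-F_0\|_3\le R\sqrt t .
\]
In particular $|F-F_0|\le CRT\le\frac12\delta_*$ if $T_R$ is small, so $F$ takes values in $\cK$. Let $\Phi$ be one of $\BB,\Pi,\Gamma$ or one of their first or second derivatives. By Lemma \ref{alg}(iii),
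\begin{equation}\label{Phi}
\|\Phi(F)\|_3\le C_R,\qquad \|\Phi(F)-\Phi(F_0)\|_3\le C_R\sqrt t,\qquad \|\Phi(F)-\Phi(F_0)\|_2\le C_Rt .
\end{equation}
In the same way,
\begin{equation}\label{Phi2}
\|\Phi(F)-\Phi(\widetilde F)\|_3\le C_R\sqrt t\,\|\vU-\widetilde\vU\|_\EE,\qquad
\|\Phi(F)-\Phi(\widetilde F)\|_2\le C_Rt\,\|\vU-\widetilde\vU\|_\EE .
\end{equation}

\textbf{Step 2. The bound.} Write $\MM=\BB(F)-\BB(F_0)$. Then
\begin{equation}\label{N0}
N-N_0=\MM L+\rho_0^{\gamma-\delta}\big(\Pi(F)-\Pi(F_0)\big),\qquad \vf-\vf_0=\big(\Gamma(F)-\Gamma(F_0)\big)\vg .
\end{equation}
By \eqref{Phi} and Lemmas \ref{alg} and \ref{coef},
\[
\|N-N_0\|_k\le C_R\sqrt T\,(1+\|L\|_k)\quad(k=2,3),\qquad \|\vf-\vf_0\|_2\le C_R\sqrt T .
\]
For almost every $\vy$, the function $L(\cdot,\vy)$ belongs to $H^2_{\rm loc}((0,T])$, so we may differentiate twice in $t$ by the chain rule. The first derivatives are
\begin{equation}\label{N1}
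N_t=\MM L_t+Q,\qquad Q:=\big(\BB'(F)L\big)L+\rho_0^{\gamma-\delta}\Pi'(F)L,\qquad \vf_t=\big(\Gamma'(F)L\big)\vg .
\end{equation}
Since $\|\MM\|_2\le C_Rt$ and $\|Q\|_2\le C_R$, we have
\[
\|N_t\|_1\le C_R\big(t\|L_t\|_1+1\big).
\]
The initial values $N_t(0)=Q(0)$ and $\vf_t(0)$ are determined by the data, and their $X^0$ norms are at most $C$. Differentiating \eqref{N1} produces the term $\MM L_{tt}$. Every other term of $N_{tt}$ or $\vf_{tt}$ is a product of bounded factors, taken from $\Phi(F)$, $L$, $\rho_0^{\gamma-\delta}$ and $\vg$, with at most one factor $L_t$. Hence
\[
\|(N_{tt},\vf_{tt})\|_0\le C_R\big(t\|L_{tt}\|_0+\|L_t\|_0+1\big).
\]
Combining these estimates with \eqref{small} and $\|\vU\|_\EE\le R$, we find
\begin{equation}\label{N2}
\sup_{[0,T]}\|(N-N_0,\vf-\vf_0)\|_2+[N-N_0]_{X^3}+[N_t]_{X^1}+\|(N_{tt},\vf_{tt})\|_{L^2(0,T;X^0)}\le C_R\sqrt T .
\end{equation}
The continuity in time required in $\FF$ follows from \eqref{N0}, \eqref{N1} and the continuity of each factor. This proves the first inequality.

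\smallskip
\textbf{Step 3. Differences.} The values of $(N,\vf,N_t,\vf_t)$ at $t=0$ are the same for $\vU$ and $\widetilde\vU$, so only the four norms in \eqref{N2} have to be considered. Each expression estimated in Step 2 is a sum of products of fixed coefficients and of the factors $\Phi(F)$, $\Phi(F)-\Phi(F_0)$, $L$, $L_t$, $L_{tt}$. Subtract the corresponding expression for $\widetilde\vU$, changing one factor at a time. By \eqref{Phi2} and the definition of $\|\cdot\|_\EE$, the difference of two corresponding factors obeys the bound used for that factor, multiplied by $\|\vU-\widetilde\vU\|_\EE$. The estimates of Step 2 thus give the second inequality.
\end{proof}

For $\vU\in\cB_R$, let $\cT\vU\in\EE$ be the solution of \eqref{lin} with $(N,\vf)=\cN(\vU)$. By Proposition \ref{maxreg} and Lemma \ref{nonlin},
\[
\|\cT\vU\|_\EE\le C_1+C_R\sqrt T,\qquad \|\cT\vU-\cT\widetilde\vU\|_\EE\le C_R\sqrt T\,\|\vU-\widetilde\vU\|_\EE ,
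\]
where $C_1\ge1$ is independent of $R$ and $T$. We may assume that $C_1$ also bounds the $\EE$ norm of the solution of \eqref{lin} with the constant pair $(N_0,\vf_0)$. Take $R=2C_1$, so that the closed set $\cB_R$ is not empty. Then take $T=T_*\le T_R$ with $C_R\sqrt{T_*}\le\frac12$. The map $\cT$ is a contraction of $\cB_R$ into itself, and so it has a fixed point $\vU$. With $\veta=\veta_0+\int_0^t\vU\dd s$, equation \eqref{3D} holds weakly for every $t\in[0,T_*]$.

\subsection{Regularity and Boundary Conditions}
The field $F$ takes values in $\cK$, which is \eqref{c2}. It is bounded in $X^3$, so \eqref{c1} follows from $\vU\in\EE$ and Lemma \ref{energy}.

By the definition of $\EE$ and by \eqref{triv},
\[
F_t=\nabla\vU\in C([0,T_*];X^2)\cap C((0,T_*];X^3),\qquad \vU_t\in C((0,T_*];X^2).
\]
Lemma \ref{alg}(i) gives $X^2\subset C(\bar\Omega)$ and $X^3\subset C^1(\bar\Omega)$. On the segment $\vy=(r,0,0)$, $0\le r\le1$, we have $\nabla\vU=\operatorname{diag}(U_r,U/r,U/r)$, and likewise for $F$. This yields Definition \ref{def}(iii) and $U|_{r=0}=0$. For $t>0$ all terms of \eqref{IBVP} are now continuous on $[0,1)$, so the equation holds there pointwise by Lemma \ref{wk}(i).

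It remains to consider $r=1$. For $t>0$, Lemma \ref{ell} with $j=2$ shows that the first component of $\Sigma$ vanishes there. Since $\rho_0^{\gamma-\delta}(1)=0$, \eqref{3D} and \eqref{first} give $S(t,1)=0$, which completes \eqref{c3}. As $S_r$ is continuous on $(0,T_*]\times[\frac12,1]$, we have $S=O(d)$, locally uniformly in $t>0$. From $\varrho=\phi^{1/(\gamma-1)}/J$ we then get
\[
D_\eta(\varrho^\delta)S=O(d^{\beta}),\qquad D_\eta(\varrho^\gamma)=O\big(d^{1/(\gamma-1)}\big).
\]
With the right-hand side of \eqref{IBVP} written as in \eqref{visc}, each remaining term is $\varrho$ or $\varrho^\delta$ times a continuous function. Hence every term extends continuously by zero to $r=1$, and $(U,\eta)$ is a classical solution.

\subsection{Uniqueness}
Let $(U,\eta)$ and $(\widetilde U,\widetilde\eta)$ be any two classical solutions in $[0,T]\times\bar I$ with the same data. In this subsection $C$ may depend on both of them. By Definition \ref{def}, $\nabla\vU$ and $\nabla\widetilde\vU$ are bounded, and $F$ and $\widetilde F$ stay in a compact convex set of positive definite matrices. By Lemma \ref{wk}(ii), both solutions satisfy \eqref{3D} weakly for $t>0$.

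Test the difference of the two equations with $\vw=\vU-\widetilde\vU$. Using \eqref{coer}, the Lipschitz continuity of $\BB,\Pi,\Gamma$, and $\rho_0|\vw|\le C\mu|\nabla\vw|$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|\vw\|_H^2+C^{-1}\|\nabla\vw\|_0^2\le C\|F-\widetilde F\|_0^2\le CT\,Y(t),\qquad Y(t):=\int_0^t\|\nabla\vw\|_0^2\dd s .
\]
Since $\|\vw(t)\|_H\to0$ as $t\to0$, integration gives $Y(t)\le C\int_0^tY\dd s$. By Gr\"onwall's inequality $Y=0$, so $U=\widetilde U$ and $\eta=\widetilde\eta$. Theorem \ref{main} is proved. \qed

\appendix

\section{Basic Lemmas on the Weighted Spaces}\label{appA}

Let $f$ be a radial tensor field and $\frac12<r<1$. Integration along a ray gives
\[
|f|(r)\le C\|f\|_{H^1(B_{3/4}\cap\Os)}+\int_{1/2}^r|\nabla f|\dd s .
\]
We apply the Cauchy--Schwarz inequality to the last integral. Since $\int_{1/2}^r(1-s)^{-2\sigma}\dd s\le Cd^{2\varepsilon_0-2}$ and $\int_{1/2}^r(1-s)^{-\beta}\dd s\le d^{-\beta}$, we obtain on $\Os$
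\begin{align}
|f|&\le Cd^{\varepsilon_0-1}\|f\|_{W^1(\Os)},\label{ptw1}\\
|f|&\le Cd^{-\beta/2}\big(\|\rho_0^{1/2}f\|_{L^2(\Os)}+\|\mu^{1/2}\nabla f\|_{L^2(\Os)}\big).\label{ptw2}
\end{align}

\begin{Lemma}\label{alg}
Let $k\in\{2,3\}$. The following statements hold on $\Omega$, and also on $\Os$, $B_{3/4}$ and $B_{7/8}$.
\begin{enumerate}
\item[\rm(i)] $W^2\hookrightarrow C(\bar\Omega)$, and $\|f\otimes\tilde f\|_{W^0}\le C\|f\|_{W^1}\|\tilde f\|_{W^1}$. In particular, $X^k=W^k\hookrightarrow C^{k-2}(\bar\Omega)$.
\item[\rm(ii)] For $0\le j\le k$, we have $\|f\otimes\tilde f\|_{W^j}\le C\|f\|_k\|\tilde f\|_{W^j}$ and $\|f\otimes\tilde f\|_j\le C\|f\|_k\|\tilde f\|_j$.
\item[\rm(iii)] Let $\mathcal C$ be a compact, convex, $\mathrm O(3)$-invariant set of tensors, such as $\cK$ or an interval. Let $\Phi$ be a tensor-valued function which is smooth near $\mathcal C$ and commutes with the action of $\mathrm O(3)$. Then $f\mapsto\Phi(f)\in X^k$ is bounded and Lipschitz on bounded sets of $\mathcal C$-valued fields in $X^k$.
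\end{enumerate}
\end{Lemma}

The functions $\BB,\Pi,\Gamma$ and all their derivatives satisfy the hypothesis of (iii) with $\mathcal C=\cK$.

\begin{proof}
(i) On the smaller balls, use the Sobolev embeddings $H^2\subset C$ and $H^1\subset L^4$. On $\Os$, \eqref{ptw1} gives $|\nabla f|\le Cd^{\varepsilon_0-1}\|f\|_{W^2}$, which is integrable in $r$. It also gives $d^\sigma|f||\tilde f|\le Cd^{\varepsilon_0-\frac12}\|f\|_{W^1}\|\tilde f\|_{W^1}$, which is square integrable.

(ii) Leibniz's rule produces terms $\nabla^af\otimes\nabla^b\tilde f$ with $a+b\le j$. The factors lie in $W^{k-a}$ and $W^{j-b}$, and these two indices add up to at least $2$. So either one factor is bounded or both lie in $W^1$, and (i) applies. The $X^0$ part of the norm only requires $f$ to be bounded.

(iii) Boundedness for $k=2$ follows from (i) and $|\nabla^2\Phi(f)|\le C(|\nabla^2f|+|\nabla f|^2)$. For $k=3$, apply this case and (ii) to $\nabla\Phi(f)=\Phi'(f)\nabla f$. The Lipschitz bound follows from (ii) and
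\[
\Phi(f)-\Phi(\tilde f)=\int_0^1\Phi'\big(\tilde f+s(f-\tilde f)\big)(f-\tilde f)\dd s .\qedhere
\]
\end{proof}

\begin{Lemma}\label{coef}
We have $\|\rho_0^{1-\delta}\|_2+\|\rho_0^{\gamma-\delta}\|_3+\|\vg\|_2\le C$.
\end{Lemma}

\begin{proof}
Let $s>\varepsilon_0$. Since $\phi\sim d$ and $\phi\in H^3(\Omega)\subset C^1(\bar\Omega)$,
\[
d^\sigma\big(|\nabla\phi^s|+|\nabla^2\phi^s|\big)\le C(s)\,d^{s-\varepsilon_0-\frac12}\big(1+d\,|\nabla^2\phi|\big)\in L^2(\Omega),
\]
so $\phi^s\in X^2$. By \eqref{eps}, this applies to $\rho_0^{1-\delta}$ and to $\rho_0$. Next, $\nabla\rho_0^{\gamma-\delta}=\frac{\gamma-\delta}{\gamma-1}\rho_0^{1-\delta}\nabla\phi\in X^2$ by Lemma \ref{alg}(ii). Finally,
\[
\vg(\vy)=4\pi G\,\vy\int_0^1\tau^2\rho_0(\tau\vy)\dd\tau ,
\]
and $\|\rho_0(\tau\,\cdot)\|_{W^2}\le\tau^{-3/2}\|\rho_0\|_{W^2}$ because $1-r\le1-\tau r$. Minkowski's inequality gives the bound for $\vg$.
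\end{proof}

\section{Coordinate Transformations and the Energy Functionals}\label{appB}

In this appendix the time is fixed, $\vx=\veta(\vy)$, and $\nabla_{\vx}f=(\nabla f)F^{-1}$. A point is removable for Sobolev spaces in $\mathbb R^3$, so it suffices to compute derivatives for $r>0$.

\begin{Lemma}\label{coord}
\begin{enumerate}
\item[\rm(i)] For a radial vector field and $0\le k\le4$, we have $|\nabla_{\vx}^k\vf|\sim|\sD_\eta^kf|$ pointwise, with absolute constants.
\item[\rm(ii)] Let $F\in X^3$ take values in $\cK$. For a radial tensor field and $0\le k\le4$, we have $\|f\|_{W^k}\sim\sum_{i\le k}\|\nabla_{\vx}^if\|_{W^0}$, with constants depending also on $\|F\|_3$. The same holds on $B_{3/4}$ and $B_{7/8}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $D_\eta$ is differentiation with respect to $|\vx|=\eta$, we may assume that $\eta=r$. Put $z_l=(r^{-1}\partial_r)^l(f/r)$, so that $\vf=z_0\vy$ and $\nabla z_l=z_{l+1}\vy$. By induction on $k$, for $\xi\in\mathbb R^3$,
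\[
(\xi\cdot\nabla)^k(\xi\cdot\vf)=\sum_{0\le2i\le k+1}c_{k,i}\,r^{k+1-2i}z_{k-i}\,|\xi|^{2i}(\xi\cdot\ve)^{k+1-2i},\qquad c_{k,i}>0 .
\]
The tensor $\nabla^k\vf$ is totally symmetric, so it is determined by this polynomial in $\xi$. The polynomials $|\xi|^{2i}(\xi\cdot\ve)^{k+1-2i}$ are linearly independent. Hence $|\nabla^k\vf|\sim|Z_k|$, where
\[
Z_1=(r^2z_1,z_0),\quad Z_2=(r^3z_2,rz_1),\quad Z_3=(r^4z_3,r^2z_2,z_1),\quad Z_4=(r^5z_4,r^3z_3,rz_2).
\]
Write $Z\simeq Z'$ if the entries of each tuple are linear combinations, with constant coefficients, of the entries of the other. From $\partial_rz_l=rz_{l+1}$ we get
\[
\sD_rf=(z_0+r^2z_1,z_0)\simeq Z_1,\qquad \partial_rZ_1\simeq Z_2,\qquad (\partial_rZ_2,Z_2/r)\simeq Z_3,\qquad \partial_rZ_3\simeq Z_4 .
\]
Thus $\sD_r^kf\simeq Z_k$ for $1\le k\le4$. The case $k=0$ is trivial.

(ii) By Lemma \ref{alg}, multiplication by $F^{\pm1}$ is bounded on $W^k$ for $k\le3$. Hence $\|f\|_{W^{k+1}}\sim\|f\|_{W^0}+\|\nabla_{\vx}f\|_{W^k}$, and the claim follows by induction.
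\end{proof}

\begin{Lemma}\label{energy}
Let $F\in X^3$ take values in $\cK$. Then, with constants depending also on $\|F\|_3$,
\[
\cE(t,U)^{\frac12}\sim\|\nabla\vU\|_2+\|\nabla\vU_t\|_0,\qquad
\cD(t,U)^{\frac12}\le C\big(\|\nabla\vU\|_3+\|\nabla\vU_t\|_1+\|\vU_{tt}\|_H\big).
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{coord}, for $k\le4$,
\[
\|\vf\|_{W^k}\sim\sum_{i\le k}\|rd^\sigma\sD_\eta^if\|_{L^2(I)},\qquad \|\nabla\vf\|_0\sim\|r\mu^{1/2}\sD_\eta f\|_{L^2(I)} .
\]
All weights are comparable to $1$ on the support of $\zeta$, and $|D_\eta^if|\le|\sD_\eta^if|$. Together with \eqref{triv}, this gives the upper bounds for $\cE$ and $\cD$.

For the lower bound for $\cE$, note that $\zeta=1$ on $[0,\frac12]$. On $(\frac12,1)$ we have $|\sD_\eta^kf|\le C\sum_{i\le k}|D_\eta^if|$ and $d^\sigma\le C\mu^{1/2}$. So the only quantity needed that does not appear in $\cE$ is $\|\mu^{1/2}(U,U_t)\|_{L^2(\frac12,1)}$. By \eqref{ptw2}, applied to the scalars $U$ and $U_t$, it is at most $C\cE(t,U)^{1/2}$.
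\end{proof}

\end{document}
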